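\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uK}{\underline{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}

\title{A short proof of Lin's uniqueness theorem for homomorphisms from AH-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\phi$ and $\psi$ be unital monomorphisms from a unital AH-algebra $C$ into a unital simple $C^*$-algebra $A$ with tracial rank at most one. H.~Lin proved that they are approximately unitarily equivalent exactly when
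\[
[\phi]=[\psi]\ \text{ in } KL(C,A),\qquad \phi_\sharp=\psi_\sharp,\qquad \phi^\ddag=\psi^\ddag,
\]
where the last two invariants are the maps induced on traces and on unitaries modulo commutators. We give a short proof of this theorem and of its uniform version for almost multiplicative maps. The two maps are first matched in the trace norm. An explicit formula then confines their difference to a tracially small corner, where Dadarlat's stable uniqueness theorem applies.
\end{abstract}

\section{Introduction}

Let $X$ be a compact metric space and let $\phi,\psi$ be unital embeddings of $C(X)$ into a unital simple $C^*$-algebra $A$. One would like to decide from invariants whether there are unitaries $u_n\in A$ with
\[
\lim_{n\to\infty}\|u_n^*\psi(f)u_n-\phi(f)\|=0\quad\text{for all } f\in C(X).
\]
For the Calkin algebra this is answered by Brown--Douglas--Fillmore theory. Dadarlat \cite{D} showed that for any unital target the class in $KL(C(X),A)$ gives the answer, if one may add point evaluations to both maps. To remove the point evaluations when $A$ is finite, one needs traces. These suffice when $A$ has tracial rank zero \cite{Lin0}; see also \cite{GL}. In tracial rank one the de la Harpe--Skandalis determinant is needed as well. Lin treated this case for a restricted class of AH domains in \cite{LinApp}, and for all unital AH-algebras in \cite[Theorem 5.10]{LinAH}.

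The core of \cite{LinAH} is a uniqueness theorem, in operator norm, for almost multiplicative maps from $C(X)$ to $C([0,1],M_k)$. Its proof joins unitaries chosen at finitely many points of the interval. This requires the Basic Homotopy Lemma, an existence theorem for unitaries with prescribed Bott maps, and the Exel formula. The result is then combined with a decomposition of the two maps and a quantitative stable uniqueness theorem.

A second method is due to Schafhauser \cite{S} and to Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}. It classifies maps first modulo the trace-kernel ideal $J$ of an ultrapower or sequence algebra, and then classifies lifts by $KK$-theory. It allows far more general domains, and in \cite{CGSTW} the targets are $\mathcal Z$-stable. It rests on the classification of maps into the tracial quotient, the Elliott--Kucerovsky absorption theorem, and a $KK$-uniqueness theorem. The last of these has been freed from $\mathcal Z$-stability by Szab\'o \cite{Sz}, and Elliott, Li and Niu \cite{ELN} use this for exact monotracial targets with stable rank one and strict comparison.

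We keep the two-step plan of \cite{S,CGSTW}, but use neither its machinery nor that of \cite{LinAH}. The proof runs as follows.
\begin{enumerate}
\item In the trace norm there is no Bott obstruction to joining unitaries along an interval: it is enough to choose a good branch of the logarithm. So we may assume that $\phi-\psi$ takes values in $J$.
\item Every separable subset of $J$ lies in a corner $pBp$ of the ultrapower $B$, where $p\in J$ is a projection \emph{commuting with $\phi$} (Proposition \ref{cover}). Hence $\phi$ and $\psi$ are direct sums of one common homomorphism and two homomorphisms into $pBp$.
\item The determinant condition shows that these two homomorphisms have the same $KL$-class once $p$ is large enough. Dadarlat's theorem applies to them, and the point evaluations that it asks for are already present in the common summand.
\end{enumerate}
Step 2 is the main simplification. It replaces the decomposition arguments of the first method, and the Cuntz pairs, absorption and $KK$-uniqueness of the second. The results that we quote are listed in Section 2. The only one that compares homomorphisms is Dadarlat's, which involves neither traces nor determinants. No result of \cite{LinApp} or \cite{LinAH} is used, and $A$ need not be separable, exact or $\mathcal Z$-stable. We do not treat the complementary description of the range of the invariant in \cite[Section 6]{LinAH}.

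Several ideas are borrowed. Applying stable uniqueness in a small corner is the classical strategy of tracial approximation; see \cite{DE,Lin0}. That the determinant governs $K_1(J)$ is an insight of \cite{CGSTW}. The averaging in Lemma \ref{log} is a form of a trick of Connes \cite{Co}. Proposition \ref{cover} is a statement of Weyl--von Neumann--Berg type, and it uses quasicentral approximate units in the manner of Arveson \cite{Ar}. Lemma \ref{three} is a simple relative of results in \cite[Section 6]{Lin1} and \cite{Ng}.

Section 2 fixes notation and states the quoted results. Section 3 carries out the first step. Section 4 contains the second step and the $K$-theory needed for the third. The uniqueness theorems are proved in Section 5.

\section{Preliminaries}

\begin{NN}\label{notation}
For a unital $C^*$-algebra $A$, let $T(A)$ be the set of tracial states and put $\|a\|_2=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$. Homomorphisms and traces are extended to matrices without change of notation, traces being extended by $\tau\otimes{\rm Tr}$. A self-adjoint matrix $h$ over $A$ defines $\hat h\in\Aff(T(A))$ by $\hat h(\tau)=\tau(h)$, and this gives $\rho_A:K_0(A)\to\Aff(T(A))$. A unital homomorphism $\phi:C\to A$ induces $\phi_\sharp:\tau\mapsto\tau\circ\phi$. We write $[a,b]=ab-ba$, but the word \emph{commutator} always means $aba^*b^*$ with $a,b$ unitary.

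A unital AH-algebra is the closure of an increasing sequence of unital subalgebras of the form $PM_r(C(X))P$, with $X$ compact metric and $P$ a projection. (Take the images of the building blocks.)
\end{NN}

\begin{NN}\label{TAI}
An \emph{interval algebra} is a finite direct sum of algebras $M_k$ and $C([0,1],M_k)$. Let $\cT$ be the class of unital simple $C^*$-algebras of tracial rank at most one. These are the unital simple TAI algebras \cite[7.1]{Lintr}. Every $A\in\cT$ has the following properties \cite[2.2, 3.3, 3.4, 3.6, 4.5--4.7]{Lin1}.
\begin{itemize}
\item[(T1)] For a finite set $F\subset A$ and $\ep>0$, there is an interval algebra $I\subset A$ with unit $e$ such that $\|[e,a]\|<\ep$, ${\rm dist}(eae,I)<\ep$ and $\tau(1-e)<\ep$ for all $a\in F$ and $\tau\in T(A)$. If $A$ is infinite dimensional, all matrix sizes in $I$ can be taken greater than $1/\ep$.
\item[(T2)] Matrix algebras over $A$ and non-zero corners of $A$ belong to $\cT$.
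\item[(T3)] $A$ has stable rank one, and hence cancellation of projections. If $p,q$ are projections with $\tau(p)<\tau(q)$ for all $\tau\in T(A)$, then $p\precsim q$.
\end{itemize}
We also use the familiar fact that each unitary or self-adjoint element of $C([0,1],M_k)$ is a limit of elements of the same kind that are unitarily equivalent to diagonal ones. Indeed, repeated eigenvalues occur in codimension three, so a small perturbation removes them, and line bundles over $[0,1]$ are trivial.
\end{NN}

\begin{NN}\label{totalK}
The total $K$-theory $\uK(D)$ is the direct sum of the groups $K_j(D)$ and $K_j(D;\Z/k)$, where $j=0,1$ and $k\ge2$. These are linked by natural exact sequences
\begin{equation}\label{bock}
K_j(D)\xrightarrow{\ k\ }K_j(D)\xrightarrow{\ \mu\ }K_j(D;\Z/k)\xrightarrow{\ \beta\ }K_{1-j}(D).
\end{equation}
For an AH-algebra $C$, the group $\uK(C)$ is countable, and $KL(C,D)$ is the group $\Hom_\Lambda(\uK(C),\uK(D))$ of graded homomorphisms that respect the Bockstein operations \cite{DL}. We write $[\phi]$ for the map that $\phi$ induces on $\uK$.
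\end{NN}

\begin{thm}[Dadarlat \cite{D}; see also \cite{LinCT}]\label{stable}
Let $X$ be a compact metric space, let $D$ be a unital $C^*$-algebra, and let $\phi,\psi:C(X)\to D$ be unital homomorphisms with $[\phi]=[\psi]$. For every finite set $F\subset C(X)$ and $\ep>0$, there are $x_1,\dots,x_m\in X$ and a unitary $U\in M_{m+1}(D)$ such that, for all $f\in F$,
\[
\|U^*\diag(\psi(f),f(x_1),\dots,f(x_m))U-\diag(\phi(f),f(x_1),\dots,f(x_m))\|<\ep .
\]
\end{thm}

Separability of $D$ is immaterial here, since the equality $[\phi]=[\psi]$ already holds in a separable unital subalgebra.

\begin{NN}\label{det}
Let $A\in\cT$. Let $U_0(A)$ be the identity component of the unitary group $U(A)$, and let $CU(A)$ be the closure of its commutator subgroup. The de la Harpe--Skandalis determinant is the homomorphism
\[
\Delta:\bigcup_l U_0(M_l(A))\to\Aff(T(A))/\overline{\rho_A(K_0(A))}
\quad\text{with}\quad \Delta(e^{2\pi ih})=\hat h .
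\]
For a unitary matrix $w$ over $A$, put $\nu(w)=\|\Delta(w)\|$ if $[w]=0$ in $K_1(A)$, and $\nu(w)=\infty$ otherwise. Thus $\nu(uv^*)$ is the distance ${\rm dist}(\bar u,\bar v)$ of \cite{LinAH}. The function $\nu$ is subadditive and symmetric, and it vanishes on commutators.

Since $A$ has stable rank one, $U(A)/U_0(A)=K_1(A)$ \cite{R}, and the kernel of $\Delta$ on $U_0(A)$ is $CU(A)$ \cite[Section 3]{Th}. Also, every $f\in\Aff(T(A))$ with $\|f\|<\ep$ equals $\hat h$ for some $h=h^*\in A$ with $\|h\|<\ep$ \cite{CP}. Therefore
\begin{equation}\label{thomsen}
w\in U(A),\ \nu(w)<\ep\quad\Longrightarrow\quad w\in e^{2\pi ih}\,CU(A)\ \text{ for some } h=h^*,\ \|h\|<\ep .
\end{equation}

A unital homomorphism $\phi:C\to A$ induces a map $\phi^\ddag$ on the groups $U(M_\infty(\cdot))/CU(M_\infty(\cdot))$. One has $\phi^\ddag(\bar u)=\psi^\ddag(\bar u)$ if and only if $\nu(\phi(u)\psi(u)^*)=0$. In \cite[2.4]{LinAH} one also fixes splittings of the maps from these groups onto $K_1$. They give a set $U_c$ of unitary matrices over $C$, one for each class in $K_1(C)$, and a map $\phi^\dag:K_1(C)\to\Aff(T(A))/\overline{\rho_A(K_0(A))}$. When $[\phi]=[\psi]$, the equation $\phi^\dag=\psi^\dag$ says that $\phi^\ddag(\bar u)=\psi^\ddag(\bar u)$ for $u\in U_c$. For us $U_c$ can be any set of representatives.
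\end{NN}

\begin{NN}\label{ultra}
Fix a free ultrafilter $\omega$ on $\N$ and a sequence $A_n\in\cT$. Let $B=\prod_\omega A_n$ be the norm ultraproduct. Limits in $n$ are taken along $\omega$, and assertions about the $n$-th coordinate are meant for all $n$ in some member of $\omega$. Projections and unitaries of $B$ are always represented by sequences of projections and unitaries. A \emph{limit trace} is a trace $x\mapsto\lim\tau_n(x_n)$ with $\tau_n\in T(A_n)$. Put $\|x\|_2=\lim\|x_n\|_2$. The \emph{trace-kernel ideal} is
\[
J=\{x\in B:\|x\|_2=0\}.
\]
If $J\ne0$, then $\lim\dim A_n=\infty$. By (T2), everything proved for $(B,J)$ applies to $(M_l(B),M_l(J))$.

For a unitary matrix $w$ over $B$, put $\nu(w)=\lim\nu(w_n)$. This does not depend on the representing sequence. Since $B$ is the inductive limit of the algebras $\prod_{n\in\Omega}A_n$ for $\Omega\in\omega$, taking coordinates defines a map
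\[
\Pi:\uK(B)\to\prod\nolimits_\omega\uK(A_n)
\]
into the degreewise algebraic ultraproduct. It is compatible with (\ref{bock}). We also write $\Pi$ for its composition with $\uK(J)\to\uK(B)$.
\end{NN}

\begin{NN}\label{test}
We often use the diagonal argument known as the \emph{$\ep$-test} \cite[Lemma 3.1]{KR}. Consider countably many conditions $\|Q(x)\|=0$ or $\|Q(x)\|_2=0$, where each $Q$ is a $*$-polynomial with coefficients in $B$. If any finitely many of them can be satisfied to within any $\ep>0$ by a contraction in $B$, then one contraction satisfies all of them exactly.

Applied to a quasicentral approximate unit of $J$ \cite{Ar}, this shows the following. For a projection $q\in J$ and a separable set $S\subset B$, there is a positive contraction $d\in J$ that commutes with $S$ and satisfies $dq=q$.
\end{NN}

\begin{lem}\label{local}
Let $S\subset B$ be a separable $C^*$-subalgebra. There are interval algebras $I_n\subset A_n$, with units $e_n$, such that $e=(e_n)$ and $I=\prod_\omega I_n$ have the following properties.
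\begin{itemize}
\item[\rm(1)] $1-e\in J$, $e$ commutes with $S$, and $eS\subset I$.
\item[\rm(2)] For each limit trace $t$ of $I$, there is a limit trace $\tau$ of $B$ with $t(ex)=\tau(x)$ for all $x\in S$.
\item[\rm(3)] If $J\neq0$, the least matrix size $k_n$ in $I_n$ tends to infinity.
\end{itemize}
\end{lem}

\begin{proof}
Fix $n$. Take a net of ever better approximations $(I',e')$ of $A_n$ as in (T1), and states $t'$ of $e'A_ne'$ that are tracial on $I'$. Every weak$^*$ cluster point of the states $a\mapsto t'(e'ae')$ is a tracial state of $A_n$. In particular $T(A_n)\ne\emptyset$. By compactness, given a finite set $F_n\subset A_n$, every sufficiently good approximation has this property: for each such $t'$, some $\tau\in T(A_n)$ satisfies $|t'(e'ae')-\tau(a)|<1/n$ for all $a\in F_n$.

Let $F_n$ consist of the $n$-th coordinates of the first $n$ terms of a dense sequence in $S$. Choose $(I_n,e_n)$ with the above property and satisfying (T1) for $F_n$ and $1/n$. If $A_n$ is a matrix algebra, take $I_n=A_n$. Then (1) and (3) hold. So does (2), because each trace of $I_n$ extends to a state of $e_nA_ne_n$.
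\end{proof}

\section{Maps into interval algebras, in the trace norm}

\begin{lem}\label{log}
Let $a_1,\dots,a_m\in M_k$ be contractions, and let $w\in M_k$ be a unitary with $\|[w,a_j]\|_2\le\dt$ for all $j$. Then $w=e^{ih}$ for a self-adjoint $h$ such that
\[
\|[e^{ith},a_j]\|_2\le\pi\sqrt{m\dt}\quad\text{for all $j$ and all } t\in[0,1].
\]
\end{lem}

\begin{proof}
Assume that $w=\diag(\lambda_1,\dots,\lambda_k)$. For $\theta\in[0,2\pi)$, let $h_\theta$ be the self-adjoint matrix with $e^{ih_\theta}=w$ and spectrum in $[\theta,\theta+2\pi)$. Suppose that $\lambda_r$ and $\lambda_s$ are at arc distance $\alpha\le\pi$. The corresponding entries of $h_\theta$ differ by $2\pi-\alpha$ for a proportion $\alpha/2\pi$ of the values of $\theta$, and by $\alpha$ for the others. The mean square of their difference is thus
\[
\alpha(2\pi-\alpha)\le\pi^2|\lambda_r-\lambda_s|.
\]
For a contraction $a=(a_{rs})$, the Cauchy--Schwarz inequality gives
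\[
\frac1{2\pi}\int_0^{2\pi}\|[h_\theta,a]\|_2^2\,d\theta\le\frac{\pi^2}{k}\sum_{r,s}|\lambda_r-\lambda_s|\,|a_{rs}|^2\le\pi^2\|[w,a]\|_2 .
\]
Hence some $h=h_\theta$ satisfies $\sum_j\|[h,a_j]\|_2^2\le\pi^2m\dt$. Finally, $\|[e^{ith},a]\|_2\le\|[h,a]\|_2$ for $t\in[0,1]$, by comparing entries.
\end{proof}

\begin{lem}\label{patch}
Let $a_j,b_j\in C([0,1],M_k)$ be contractions, $1\le j\le m$. Suppose that for each $t$ there is a unitary $u_t\in M_k$ with $\|u_t^*b_j(t)u_t-a_j(t)\|_2\le\dt$ for all $j$. Then there is a unitary $u\in C([0,1],M_k)$ with
\[
\|u(t)^*b_j(t)u(t)-a_j(t)\|_2\le3\dt+2\pi\sqrt{m\dt}\quad\text{for all $j$ and $t$}.
\]
\end{lem}

\begin{proof}
Divide $[0,1]$ into intervals on which all $a_j$ and $b_j$ vary by at most $\dt$. Let $[r,s]$ be one of them and put $w=u_r^*u_s$. Passing successively through $u_s^*b_j(r)u_s$, $u_s^*b_j(s)u_s$ and $a_j(s)$, we find that $\|w^*a_j(r)w-a_j(r)\|_2\le4\dt$. Write $w=e^{ih}$ as in Lemma \ref{log}, applied to the matrices $a_j(r)$, and put
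\[
u(t)=u_r\exp\Big(i\,\frac{t-r}{s-r}\,h\Big),\qquad t\in[r,s].
\]
Then $u(r)=u_r$ and $u(s)=u_s$, so the pieces fit together. On $[r,s]$, the matrix $u(t)^*b_j(t)u(t)$ is within $2\dt+2\pi\sqrt{m\dt}$ of $a_j(r)$ in $\|\cdot\|_2$, and $a_j(r)$ is within $\dt$ of $a_j(t)$.
\end{proof}

\begin{thm}\label{tracial}
Let $X$ be a compact metric space. Let $\phi,\psi:C(X)\to B$ be unital homomorphisms with $\tau\circ\phi=\tau\circ\psi$ for all limit traces $\tau$. Then there is a unitary $u\in B$ such that $u^*\psi(f)u-\phi(f)\in J$ for all $f\in C(X)$.
\end{thm}

\begin{proof}
Fix contractions $f_1,\dots,f_m\in C(X)$ and $\dt>0$. Apply Lemma \ref{local} to the algebra generated by the ranges of $\phi$ and $\psi$. Represent $e\phi(f_j)$ and $e\psi(f_j)$ by contractions $a_{j,n},b_{j,n}\in I_n$. We claim that, for every irreducible representation $\sigma$ of $I_n$, one unitary conjugates each $\sigma(b_{j,n})$ to within $\dt$ of $\sigma(a_{j,n})$ in $\|\cdot\|_2$.

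If not, choose representations $\sigma_n$ for which this fails. They induce a unital homomorphism $\sigma:I\to N$, where $N$ is a tracial ultraproduct of matrix algebras, and so a finite factor. By Lemma \ref{local}(2), the homomorphisms $f\mapsto\sigma(e\phi(f))$ and $f\mapsto\sigma(e\psi(f))$ induce the same measure on $X$. Partition $X$ into finitely many Borel sets on which each $f_j$ varies by at most $\dt/3$. The two spectral projections of each set have equal traces, so a unitary of $N$ carries one family of projections to the other. It conjugates $\sigma(e\psi(f_j))$ to within $2\dt/3$ of $\sigma(e\phi(f_j))$. Lifting it to a sequence of unitary matrices contradicts the choice of the $\sigma_n$.

Now apply Lemma \ref{patch} in the summands of $I_n$ to obtain unitaries $u_n\in I_n$, and put $u=(u_n+1-e_n)$. A tracial state of $A_n$ restricts to a trace of norm at most one on $I_n$, and $1-e\in J$. Hence
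\[
\|u^*\psi(f_j)u-\phi(f_j)\|_2\le3\dt+2\pi\sqrt{m\dt}.
\]
As $\dt$ is arbitrary, the $\ep$-test finishes the proof.
\end{proof}

\section{Preparation: projections and $K$-theory in the ideal}

Throughout this section we assume that $J\ne0$.

\begin{lem}\label{small}
{\rm(1)} Let $S\subset J$ be separable and let $0\le\ep_n\to0$. There is a projection $q\in J$ such that $S\subset qBq$ and $\tau(q_n)>\ep_n$ for all $\tau\in T(A_n)$.

{\rm(2)} Let $b\in B$ be a positive contraction with $\tau(b)>0$ for all limit traces $\tau$. For every projection $q\in J$, there is $s\in bB$ with $s^*s=q$.
\end{lem}

\begin{proof}
In case (1), let $b$ be a strictly positive contraction in $C^*(S)$. In both cases apply Lemma \ref{local} to $C^*(b)$. By \ref{TAI}, we may represent $eb$ by elements $c_n\in I_n$ which, in suitable matrix units, are diagonal in each summand, with entries $1\ge\gamma_1\ge\dots\ge\gamma_k\ge0$. For $0<\lambda<1$, let $r_n(\lambda)\in I_n$ be the projection onto the first $\lceil\lambda k\rceil$ coordinates in each summand. If $t$ is the normalized trace at a point of the spectrum of $I_n$, then at that point
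\begin{equation}\label{cheb}
\lambda\,\gamma_{\lceil\lambda k\rceil}\le t(c_n)\le\lambda+\gamma_{\lceil\lambda k\rceil}.
\end{equation}
Moreover, $\lambda\tau(e_n)\le\tau(r_n(\lambda))\le\lambda+1/k_n$ for all $\tau\in T(A_n)$.

(1) By Lemma \ref{local}(2), $\dt_n=\max_{t\in T(I_n)}t(c_n)$ tends to $0$. Put
\[
\lambda_n=\ep_n+\sqrt{\dt_n}+1/n,\qquad q_n=1-e_n+r_n(\lambda_n).
\]
Then $q\in J$ and $\tau(q_n)\ge\lambda_n$. By (\ref{cheb}), $\|(1-q_n)c_n\|\le\sqrt{\dt_n}$. So $qb=b$, and $S\subset qBq$.

(2) The infimum of $\tau(b)$ over limit traces is attained; call it $3\lambda$. By Lemma \ref{local}(2), $t(c_n)\ge2\lambda$ for all $t\in T(I_n)$. The projection $r=(r_n(\lambda))$ commutes with $b$, and $rb\ge\lambda r$ by (\ref{cheb}). So $r\in bB$. Since $\tau(r_n)\ge\lambda/2>\tau(q_n)$ for all $\tau\in T(A_n)$, (T3) gives $q\precsim r$.
\end{proof}

By (1), $J$ is the directed union of its corners $qBq=\prod_\omega q_nA_nq_n$. Hence
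\begin{equation}\label{limit}
\uK(J)=\varinjlim\uK(qBq).
\end{equation}
Call a unital homomorphism $\phi:C\to B$ \emph{tracially faithful} if $\tau\circ\phi$ is faithful for every limit trace $\tau$. The next lemma says that such a map contains any finite sum of point evaluations supported in $J$.

\begin{lem}\label{eigen}
Let $\phi:C(X)\to B$ be tracially faithful, let $q\in J$ be a projection, and let $x_1,\dots,x_m\in X$. There are partial isometries $s_1,\dots,s_m\in J$, with ranges orthogonal to each other and to $q$, such that
\[
s_j^*s_j=q\quad\text{and}\quad\phi(f)s_j=f(x_j)s_j\quad\text{for all } f\in C(X).
\]
In particular, each $s_js_j^*$ commutes with the range of $\phi$.
\end{lem}

\begin{proof}
By induction, it suffices to find one such $s$, for a point $x$, with range orthogonal to a given projection $q'\in J$. By \ref{test}, there is a positive contraction $d\in J$ that commutes with $\phi(C(X))$ and has $dq'=q'$. Let $g\in C(X)$ be a non-zero positive contraction supported in an open neighborhood $O$ of $x$, and put $b=\phi(g)(1-d)$. Then $\tau(b)=\tau(\phi(g))>0$ for all limit traces. So Lemma \ref{small}(2) gives $s\in bB$ with $s^*s=q$. We have $q's=0$ and
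\[
\|\phi(f)s-f(x)s\|\le\sup\nolimits_{O}|f-f(x)|.
\]
Shrink $O$ and apply the $\ep$-test.
\end{proof}

\begin{prop}\label{cover}
Let $\phi:C(X)\to B$ be tracially faithful and let $S\subset J$ be separable. There is a projection $p\in J$ that commutes with $\phi(C(X))$ and satisfies $S\subset pBp$.
\end{prop}

\begin{proof}
Using Lemma \ref{small}(1), then \ref{test}, then Lemma \ref{small}(1) again, choose projections $q,q'\in J$ and a positive contraction $d\in J$ commuting with $\phi(C(X))$, such that
\[
S\subset qBq,\qquad dq=q,\qquad q'd=d.
\]
Let $F\subset C(X)$ be a finite set of self-adjoint contractions. By the $\ep$-test, it is enough to find projections $p\ge q$ in $J$ that commute with $\phi(F)$ as nearly as we please.

Given $\ep>0$, choose positive $g_1,\dots,g_m\in C(X)$ with $\sum_j g_j^2=1$, and points $x_j$, such that $|f-f(x_j)|\le\ep$ on the support of $g_j$ for all $f\in F$. Let $s_1,\dots,s_m$ be given by Lemma \ref{eigen} for $q'$ and these points. Put
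\[
r=\sum_j s_js_j^*,\qquad v=\sum_j s_j\phi(g_j)d .
\]
The projection $r\in J$ commutes with $\phi(C(X))$ and is orthogonal to $q'$, so $rv=v$ and $vr=0$. Since $q'\phi(g)d=\phi(g)d$ for every $g\in C(X)$, we have $v^*v=d^2$. For the same reason, when $f\in F$, the element
\[
y=[\phi(f),v]=\sum_js_j\,\phi\big((f(x_j)-f)g_j\big)\,d
\]
satisfies $y^*y=d\,\phi\big(\sum_j(f(x_j)-f)^2g_j^2\big)\,d\le\ep^2$. Now put
\[
z=v+(r-vv^*)^{1/2},\qquad p=z^*z .
\]
From $vr=0$ we get $zz^*=r$, so $p$ is a projection in $J$. From $rq=0$ we get $zq=vq$. Hence $qpq=qd^2q=q$, that is, $p\ge q$. Finally, $r$ commutes with $\phi(F)$, while $v$ and $v^*$ do so to within $\ep$. Approximating the square root by polynomials shows that $\|[p,\phi(f)]\|$ is bounded, for $f\in F$, by a universal function of $\ep$ that tends to $0$ with $\ep$.
\end{proof}

We turn to the $K$-theory of $J$.

\begin{lem}\label{three}
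Let $A\in\cT$. Every $w\in CU(A)$ is a norm limit of products of three commutators in $U(A)$.
\end{lem}

\begin{proof}
First note that if unitaries $z_1,\dots,z_k$ in a unital $C^*$-algebra have product $1$, then $\diag(z_1,\dots,z_k)$ is a commutator. Indeed, it equals $\sigma y^*\sigma^*y$, where $y=\diag(z_1,z_1z_2,\dots,z_1\cdots z_k)$ and $\sigma$ is the cyclic shift.

We may assume that $w$ is a product of $N$ commutators. Apply (T1) to the $2N$ unitaries involved, with $\ep<1/(N+1)$ as small as we wish. Then $w$ is close to $w'+w''$, where $w'=z_1\cdots z_N$ is a product of commutators in $(1-e)A(1-e)$, and $w''$ is a product of commutators in $I$.

The unitary $w''$ has matrix determinant $1$ at every point. Approximate it by a diagonalizable unitary, and multiply the latter by a central unitary close to $e$ so that its determinant is again $1$. By the first paragraph, $w''$ is close to a single commutator in $I$.

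By (T3), $e$ dominates $N$ orthogonal copies of $1-e$. So $M_{N+1}((1-e)A(1-e))$ is a corner of $A$, and in this corner
\[
\diag(w',1,\dots,1)=\diag(w'^*,z_1,\dots,z_N)^*\,\diag(1,z_1,\dots,z_N).
\]
Both factors are commutators. Thus $w'+e$ is a product of two commutators, and $w$ is close to $(w'+e)(1-e+w'')$.
\end{proof}

\begin{lem}\label{K1}
Let $w\in 1+J$ be a unitary with $\nu(w)=0$. Then $[w]=0$ in $K_1(J)$.
\end{lem}

\begin{proof}
Choose a projection $q'\in J$ with $w-1\in q'Bq'$, and represent $w$ by unitaries $w_n\in 1+q_n'A_nq_n'$. Then $\ep_n=\nu(w_n)+1/n$ tends to $0$. Lemma \ref{small}(1) gives a projection $q\ge q'$ in $J$ with $\tau(q_n)>\sqrt{\ep_n}$ for all $\tau\in T(A_n)$. After a small perturbation, $q_n\ge q_n'$.

Put $D_n=q_nA_nq_n$. This corner is full, so its inclusion in $A_n$ is an isomorphism on $K$-theory, and its tracial states are the functionals $\tau/\tau(q_n)$ with $\tau\in T(A_n)$. Consequently, computed in $D_n$,
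\[
\nu(q_nw_n)\le\nu(w_n)/\min\nolimits_\tau\tau(q_n)<\sqrt{\ep_n}.
\]
By (\ref{thomsen}) and Lemma \ref{three}, $q_nw_n$ is within $2\pi\sqrt{\ep_n}$ of a product of three commutators in $D_n$. So $qw$ is a product of three commutators in $qBq$, and its class in $K_1(qBq)$ is zero.
\end{proof}

\begin{prop}\label{vanish}
Let $C$ be a $C^*$-algebra and let $\kappa\in\Hom_\Lambda(\uK(C),\uK(J))$. If $\Pi\circ\kappa=0$ and $\kappa$ vanishes on $K_1(C)$, then $\kappa=0$.
\end{prop}

\begin{proof}
By (\ref{limit}), each $y\in K_0(J)$ has the form $[p]-[p']$ with projections $p,p'\in M_l(J)$. If $\Pi(y)=0$, then $p_n\sim p_n'$ by cancellation, so $p\sim p'$ in $M_l(J)$. Thus $\Pi$ is injective on $K_0(J)$, and $\kappa$ vanishes on $K_0(C)$.

Next we claim that if $y\in K_j(J)$ and $\Pi(y)$ is divisible by $k$, then $y\in kK_j(J)$.

For $j=0$, write $y=[p]-[p']$ as above, with $[p_n]-[p_n']=kz_n$. By Lemma \ref{small}(1), there is a projection $r\in J$ with $\tau(r_n)>\tau(p_n+p_n')$ for all $\tau\in T(A_n)$. Then $0<\tau(z_n+[r_n])<2\tau(r_n)$. By (T3), $z_n+[r_n]$ is the class of a projection $r_n'\in A_n$, and $r'=(r'_n)$ lies in $J$. The injectivity of $\Pi$ gives $y=k([r']-[r])$.

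For $j=1$, we may pass to matrices and assume that $y=[w]$, with $w$ a unitary in a non-zero corner $qBq\subset J$. Put $D_n=q_nA_nq_n$. As $K_1(A_n)=U(D_n)/U_0(D_n)$, there are unitaries $v_n\in D_n$ with $w_nv_n^{-k}\in U_0(D_n)$. Write $\Delta(w_nv_n^{-k})=\hat h_n$ with $h_n=h_n^*\in D_n$, and replace $v_n$ by $v_ne^{2\pi ih_n/k}$. Then $w_nv_n^{-k}\in CU(D_n)$. By Lemma \ref{three}, $wv^{-k}$ is a product of three commutators in $qBq$, so $y=k[v]$. The claim follows.

Finally, let $x\in K_j(C;\Z/k)$. In the notation of (\ref{bock}), $\beta\kappa(x)=\kappa\beta(x)=0$, so $\kappa(x)=\mu(y)$ for some $y\in K_j(J)$. Since $\mu\Pi(y)=\Pi\kappa(x)=0$, the element $\Pi(y)$ is divisible by $k$. Hence so is $y$, and $\kappa(x)=0$.
\end{proof}

\section{The main results}

\begin{df}\label{matched}
Let $C$ be a unital AH-algebra. Two unital homomorphisms $\phi,\psi:C\to B$ are \emph{matched} if
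\begin{itemize}
\item[(a)] $\tau\circ\phi=\tau\circ\psi$, and this trace is faithful, for every limit trace $\tau$;
\item[(b)] $\Pi\circ[\phi]=\Pi\circ[\psi]$ on $\uK(C)$;
\item[(c)] $\nu(\phi(u)\psi(u)^*)=0$ for every unitary matrix $u$ over $C$.
\end{itemize}
These conditions survive conjugating $\psi$ by a unitary, tensoring with $M_r$, and restricting to a unital AH-subalgebra.

Given (a), it suffices to check (c) for $u\in U_c$. Indeed, the unitaries that satisfy (c) form a subgroup of $U(M_\infty(C))$. By (a), this subgroup contains all the exponentials $e^{2\pi ih}$, and these generate $U(M_\infty(C))$ together with $U_c$.
\end{df}

\begin{thm}\label{comm}
Let $X$ be a compact metric space. Matched homomorphisms $\phi,\psi:C(X)\to B$ are unitarily equivalent.
\end{thm}

\begin{proof}
By Theorem \ref{tracial}, we may assume that $\phi-\psi$ takes values in $J$. If $J=0$, we are done. Otherwise Proposition \ref{cover} gives a non-zero projection $p\in J$ that commutes with $\phi(C(X))$, such that $\phi-\psi$ takes values in $pBp$. Then $p$ also commutes with $\psi(C(X))$, and
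\begin{equation}\label{split}
(1-p)\phi=(1-p)\psi .
\end{equation}
Thus $p\phi$ and $p\psi$ are unital homomorphisms into $pBp$. Regard them as maps into $J$, and put
\[
\kappa=[p\phi]-[p\psi]\in\Hom_\Lambda(\uK(C(X)),\uK(J)).
\]
By (\ref{split}), the image of $\kappa$ in $\uK(B)$ is $[\phi]-[\psi]$. So $\Pi\circ\kappa=0$ by (b). For a unitary $u\in M_l(C(X))$, we have $\kappa([u])=[\phi(u)\psi(u)^*]$ in $K_1(J)$. This class is zero by (c) and Lemma \ref{K1}, applied in $M_l(B)$. Proposition \ref{vanish} now gives $\kappa=0$.

By (\ref{limit}), each of the countably many values of $[p\phi]-[p\psi]$ vanishes in some corner $qBq\subset J$ with $q\ge p$. Use Proposition \ref{cover} to enlarge $p$ so that it dominates all these projections $q$. By (\ref{split}), this adds the same summand to $p\phi$ and to $p\psi$, and (\ref{split}) remains true. So we may assume that $[p\phi]=[p\psi]$ as maps into $\uK(pBp)$.

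Let $F\subset C(X)$ be finite and let $\ep>0$. Theorem \ref{stable}, applied to $p\phi$ and $p\psi$, gives points $x_1,\dots,x_m$ and a unitary $U\in M_{m+1}(pBp)$. Take $s_1,\dots,s_m$ from Lemma \ref{eigen}, for $p$ and these points, and form the row $V=(p,s_1,\dots,s_m)$. Then $V^*V$ is the unit of $M_{m+1}(pBp)$. Since $s_j=(1-p)s_j$, (\ref{split}) shows that $\psi(f)s_j=\phi(f)s_j=f(x_j)s_j$. Hence
\begin{align*}
\phi(f)V&=V\diag(p\phi(f),f(x_1)p,\dots,f(x_m)p),\\
\psi(f)V&=V\diag(p\psi(f),f(x_1)p,\dots,f(x_m)p).
\end{align*}
The projection $1-VV^*\le1-p$ commutes with both maps, and they agree on it. Therefore the unitary $u=VUV^*+1-VV^*$ satisfies $\|u^*\psi(f)u-\phi(f)\|<\ep$ for all $f\in F$. The $\ep$-test completes the proof.
\end{proof}

\begin{thm}\label{AH}
Let $C$ be a unital AH-algebra. Matched homomorphisms $\phi,\psi:C\to B$ are unitarily equivalent.
\end{thm}

\begin{proof}
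By \ref{notation} and the $\ep$-test, we may assume that $C=PM_r(C(X))P$, and that $P(x)\ne0$ for all $x$. The $r$ columns of $P$ together form a nowhere vanishing section of the bundle $P^{\oplus r}$. Let $E\in M_r(C)$ be the rank one projection onto this section. Then $E$ is full, and
\[
C'=EM_r(C)E+\C(1-E)
\]
is a commutative unital subalgebra of $M_r(C)$. Theorem \ref{comm} gives a unitary $v\in M_r(B)$ with $\phi(x)v=v\psi(x)$ for all $x\in C'$.

As $E$ is full, there are finitely many columns $y_j\in EM_{r,1}(C)$ with $\sum_j y_j^*y_j=1_C$. Put $u=\sum_j\phi(y_j^*)\,v\,\psi(y_j)\in B$. For $c\in C$ we have $y_kcy_j^*\in C'$, and so
\[
\phi(c)u=\sum_{j,k}\phi(y_k^*)\,\phi(y_kcy_j^*)\,v\,\psi(y_j)=\sum_{j,k}\phi(y_k^*)\,v\,\psi(y_kcy_j^*y_j)=u\psi(c).
\]
Similarly, $u^*u=\sum_{j,k}\psi(y_k^*y_ky_j^*y_j)=1$ and $uu^*=1$.
\end{proof}

We now deduce the uniform version. A map $L$ is \emph{$\dt$-$G$-multiplicative} if $\|L(ab)-L(a)L(b)\|<\dt$ for all $a,b\in G$. Let $\mathcal P\subset\uK(C)$ and $\mathcal U\subset U_c$ be finite. For a unital completely positive map $L$ that is sufficiently multiplicative, $[L]|_{\mathcal P}$ is defined in the usual way, by perturbing the images of representing projections and unitaries. So is the unitary part $\langle L(u)\rangle$ of $L(u)$, for $u\in\mathcal U$.

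\begin{thm}\label{approx}
Let $C$ be a unital AH-algebra and let $\Theta:C_+\setminus\{0\}\to(0,\infty)$ be any map. Let $F\subset C$ be finite and let $\ep>0$. There are $\dt>0$ and finite sets $G\subset C$, $S\subset C_+\setminus\{0\}$, $\mathcal P\subset\uK(C)$ and $\mathcal U\subset U_c$ with the following property. Let $A\in\cT$, and let $\phi,\psi:C\to A$ be unital completely positive $\dt$-$G$-multiplicative maps such that $[\phi]|_{\mathcal P}=[\psi]|_{\mathcal P}$ and
\begin{align*}
\tau(\phi(c))&\ge\Theta(c)&&\text{for } c\in S,\ \tau\in T(A),\\
|\tau(\phi(c))-\tau(\psi(c))|&<\dt&&\text{for } c\in G,\ \tau\in T(A),\\
\nu(\langle\phi(u)\rangle\langle\psi(u)\rangle^*)&<\dt&&\text{for } u\in\mathcal U.
\end{align*}
Then there is a unitary $w\in A$ with $\|w^*\psi(c)w-\phi(c)\|<\ep$ for all $c\in F$.
\end{thm}

\begin{proof}
Let $(c_j)$ be dense in the positive elements of norm one, and put $S_\infty=\{(c_j-1/2)_+:j\in\N\}$. Every non-zero closed ideal of $C$ meets $S_\infty$. So a trace that is strictly positive on $S_\infty$ is faithful.

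Choose increasing finite sets $S_n$, $\mathcal P_n$ and $\mathcal U_n$ that exhaust $S_\infty$, $\uK(C)$ and $U_c$. Choose numbers $\dt_n$ decreasing to $0$, and increasing finite sets $G_n$ with dense union, such that the hypotheses make sense. If the theorem fails, there is a counterexample $\phi_n,\psi_n:C\to A_n$ for each of these choices. The two sequences define unital homomorphisms $\phi,\psi:C\to B=\prod_\omega A_n$. Condition (a) of Definition \ref{matched} follows from the two hypotheses on traces. Condition (b) holds because $\Pi[\phi](x)=([\phi_n](x))_n$, and likewise for $\psi$. Condition (c) holds on $U_c$, which suffices. By Theorem \ref{AH}, some unitary $(w_n)\in B$ conjugates $\psi$ to $\phi$. Then $w_n$ satisfies the conclusion for $\phi_n$ and $\psi_n$ for some $n$, a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{approx} contains Theorems 5.3 and 5.8 of \cite{LinAH}. In the latter, one assumes that $1=\sum_{j=1}^{N}x_j^*\phi(c)x_j$ with $\|x_j\|\le R$, where $N$ and $R$ are prescribed functions of $c$. This implies $\tau(\phi(c))\ge1/(NR^2)$.

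In the former, $C=C(X)$, and one assumes that the measure of $\tau\circ\phi$ gives each ball of radius $r\ge\eta$ at least a prescribed mass $m(r)>0$. For non-zero $f\ge0$, choose a ball of radius $r_f<1$ on which $f\ge\|f\|/2$. Then take $\Theta(f)=\|f\|\,m(r_f)/2$ and $\eta=\min_{f\in S}r_f$.
\end{rem}

\begin{thm}[{Lin \cite[Theorems 5.10 and 5.11]{LinAH}}]\label{main}
Let $C$ be a unital AH-algebra and let $A$ be a unital simple $C^*$-algebra of tracial rank at most one. For unital monomorphisms $\phi,\psi:C\to A$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $\phi$ and $\psi$ are approximately unitarily equivalent.
\item[\rm(2)] $[\phi]=[\psi]$ in $KL(C,A)$, $\phi_\sharp=\psi_\sharp$ and $\phi^\ddag=\psi^\ddag$.
\item[\rm(3)] $[\phi]=[\psi]$ in $KL(C,A)$, $\phi_\sharp=\psi_\sharp$ and $\phi^\dag=\psi^\dag$.
\end{itemize}
\end{thm}

\begin{proof}
Approximately unitarily equivalent maps agree on total $K$-theory and on traces. For such maps $\phi(u)\psi(u)^*$ is a norm limit of commutators, so $\phi^\ddag=\psi^\ddag$ as well. Thus (1) implies (2), and (2) clearly implies (3).

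Assume (3). Take $A_n=A$ for all $n$, and regard $A$ as a subalgebra of $B$. A limit trace restricts to a tracial state of $A$, which is faithful because $A$ is simple. Since $\phi$ is injective, condition (a) of Definition \ref{matched} holds. Condition (b) is immediate, and (c) holds on $U_c$ by \ref{det}. By Theorem \ref{AH}, $\phi$ and $\psi$ are unitarily equivalent in $B$. Representing the unitary by a sequence of unitaries of $A$ gives (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. 44 (1977), 329--355.

\bibitem{CGSTW} J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis and S. White, \emph{Classifying $^*$-homomorphisms I: Unital simple nuclear $C^*$-algebras}, arXiv:2307.06480.

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on $C^*$-algebras}, J. Funct. Anal. 33 (1979), 135--164.

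\bibitem{D} M. Dadarlat, \emph{Approximately unitarily equivalent morphisms and inductive limit $C^*$-algebras}, $K$-Theory 9 (1995), 117--137.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{On the classification of nuclear $C^*$-algebras}, Proc. London Math. Soc. 85 (2002), 168--210.

\bibitem{DL} M. Dadarlat and T. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. 84 (1996), 355--377.

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, \emph{Classification of reduced free products of nuclear $C^*$-algebras}, arXiv:2610.36459.

\bibitem{GL} G. Gong and H. Lin, \emph{Classification of homomorphisms from $C(X)$ to simple $C^*$-algebras of real rank zero}, Acta Math. Sin. (Engl. Ser.) 16 (2000), 181--206.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. 695 (2014), 175--214.

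\bibitem{LinCT} H. Lin, \emph{Homomorphisms from $C^*$-algebras of continuous trace}, Math. Scand. 86 (2000).

\bibitem{Lintr} H. Lin, \emph{The tracial topological rank of $C^*$-algebras}, Proc. London Math. Soc. 83 (2001), 199--234.

\bibitem{Lin1} H. Lin, \emph{Simple nuclear $C^*$-algebras of tracial topological rank one}, J. Funct. Anal. 251 (2007), 601--679; arXiv:math/0401240.

\bibitem{Lin0} H. Lin, \emph{Classification of homomorphisms and dynamical systems}, Trans. Amer. Math. Soc. 359 (2007), 859--895.

\bibitem{LinApp} H. Lin, \emph{Approximate unitary equivalence in simple $C^*$-algebras of tracial rank one}, arXiv:0801.2929.

\bibitem{LinAH} H. Lin, \emph{Homomorphisms from AH-algebras}, arXiv:1102.4631.

\bibitem{Ng} P. W. Ng, \emph{The kernel of the determinant map on certain simple $C^*$-algebras}, arXiv:1206.6168.

\bibitem{R} M. A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory 17 (1987), 237--254.

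\bibitem{S} C. Schafhauser, \emph{Subalgebras of simple AF-algebras}, Ann. of Math. 192 (2020), 309--352.

\bibitem{Sz} G. Szab\'o, \emph{The uniqueness theorem for Kasparov theory}, arXiv:2601.23029.

\bibitem{Th} K. Thomsen, \emph{Traces, unitary characters and crossed products by $\Z$}, Publ. Res. Inst. Math. Sci. 31 (1995), 1011--1029.

\end{thebibliography}

\end{document}
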